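\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{\bf Minimal Kinematics by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Early, Pfister and Sturmfels showed that minimal kinematics on $\mathcal{M}_{0,n}$ is classified by 2-trees. We give a short proof from first principles. If the scattering equations have only one solution, then some unknown point has exactly two neighbors, and a linear equation eliminates it. No topology, matroid theory or structure theory of series-parallel graphs is needed. We also derive the Horn uniformization and the 2-tree amplitude from one change of coordinates.
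\end{abstract}

\section{Introduction}

A point of the moduli space $\mathcal{M}_{0,n}$ is a configuration of $n$ distinct labeled points on $\PP^1$, up to projective transformations. Sending three of them to $0,1,\infty$, we record it in the matrix
\begin{equation}\label{eq:matrix}
\begin{bmatrix}
1&1&1&\cdots&1&0\\
z_1&z_2&z_3&\cdots&z_{n-1}&1
\end{bmatrix},
\qquad z_1=0,\quad z_2=1.
\end{equation}
Let $p_{ij}$ denote its $2\times2$ minors. The non-constant ones are $p_{ij}=z_j-z_i$, for $ij$ in the set $S=\{ij: 1\le i<j\le n-1\}\setminus\{12\}$. Each subset $T\subseteq S$ has a {\em scattering potential}
$$
L_T\,=\,\sum_{ij\in T}s_{ij}\log(p_{ij}).
$$
The weights $s_{ij}=s_{ji}$ are the Mandelstam invariants of the CHY model \cite{CHY}.

We view $T$ as a simple graph on $[n-1]=\{1,\ldots,n-1\}$, always with the extra edge $12$, which carries no weight. The vertices other than $1$ and $2$ are called {\em free}. The critical points of $L_T$ are the solutions of the {\em scattering equations}
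\begin{equation}\label{eq:scat}
\sum_{j\,:\,jk\in T}\frac{s_{jk}}{z_k-z_j}\,=\,0
\qquad\hbox{for all free vertices $k$}
\end{equation}
in the space $X_T=\{(z_3,\ldots,z_{n-1})\in\CC^{n-3}: z_i\ne z_j \hbox{ for } ij\in T\}$.

\begin{example}[$n=6$]\label{ex:six}
Let $T=\{13,23,14,34,15,45\}$. The equation for $k=5$ says that $z_5=z_4\,s_{15}/(s_{15}+s_{45})$. The only other occurrence of $z_5$ is the term $s_{45}/(z_4-z_5)$ in the equation for $k=4$, and this term becomes $(s_{15}+s_{45})/z_4$. We are left with the scattering equations of $\{13,23,14,34\}$, with $s_{14}+s_{15}+s_{45}$ in place of $s_{14}$. Two more such steps lead to a unique solution.
\end{example}

We shall see that every graph with a unique solution is solved in this manner. This yields a new proof of the classification due to Early, Pfister and Sturmfels \cite[Theorem~1.4]{EPS}.

\begin{theorem}\label{thm:main}
A subset $T\subseteq S$ exhibits minimal kinematics on $\mathcal{M}_{0,n}$ if and only if its graph is a 2-tree on $[n-1]$.
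\end{theorem}

Here $T$ has {\em ML degree one} if $L_T$ has exactly one critical point for all $s$ in a non-empty Zariski open subset of $\CC^T$. It exhibits {\em minimal kinematics} if it is maximal under inclusion among the subsets of ML degree one. Like the proof in \cite{EPS}, we count critical points in $X_T$. Counting them in the open subset $\mathcal{M}_{0,n}=X_S$ gives the same notion, by Remark~\ref{rmk:boundary}.

The proof in \cite{EPS} passes through four theorems. The ML degree is a signed Euler characteristic and counts bounded regions \cite{OT,Var}. That count is the beta invariant of a matroid \cite{Zas}. The matroids with beta invariant one are series-parallel \cite{Bry}. The edge-maximal series-parallel graphs are the 2-trees; see \cite{BGKN}. A second argument that 2-trees have ML degree one, in \cite[Section~3]{EPS}, uses Huh's theorem on Horn uniformization \cite{Huh}. Our proof uses none of these results. It needs only that a continuous function on a compact set has a maximum.

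The ingredients have precedents. Maximizing the potential on a bounded region is the easy half of Varchenko's theorem \cite{Var}. Abrams and Kenyon \cite{AK} studied the equations (\ref{eq:scat}) for positive weights and matched their solutions with bipolar orientations, which are the balanced regions below. Reversing one edge of such an orientation is a familiar move \cite{FOR}. Our elimination step is the series-parallel reduction of electrical networks, and Duffin \cite{Duf} characterized series-parallel networks by the property that the directions of the currents do not depend on the resistances. The shortcut offered here is the extremal choice in Lemma~\ref{lem:two}, which leads directly from uniqueness of the critical point to a vertex that can be eliminated.

Section~\ref{sec2} contains the entire proof of Theorem~\ref{thm:main}. Sections~\ref{sec3} and~\ref{sec4} are supplements. They give short proofs of the other two theorems in \cite{EPS}, on Horn matrices and on amplitudes.

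\section{2-trees}\label{sec2}

A {\em 2-tree} on $[n-1]$ is a graph grown from the edge $12$ by attaching the free vertices one at a time, in any order. To attach $k$, one picks an existing edge $ij$ and adds the edges $ik$ and $jk$. Every 2-tree on $[n-1]$ thus has $2n-5$ edges. In \cite{EPS} the free vertices are numbered in their order of attachment, so the theorem is to be read there up to relabeling these vertices.

Our inductions start at $n=3$. The graph is then the edge $12$, the space $X_T$ is a point, and this point is critical because there are no equations. The induction step is the computation in Example~\ref{ex:six}.

\begin{lemma}\label{lem:elim}
Let $k$ be a free vertex with exactly two neighbors $i$ and $j$. Set $a=s_{ik}$ and $b=s_{jk}$, and suppose $ab(a+b)\ne0$. Form $T'$ by deleting $k$, inserting the edge $ij$ with weight zero if it is absent, and adding $a+b$ to its weight unless it is the edge $12$. Then forgetting $z_k$ is a bijection from the critical points of $L_T$ to those of $L_{T'}$.
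\end{lemma}

\begin{proof}
With denominators cleared, the equation for $k$ says $z_k=(bz_i+az_j)/(a+b)$, that is,
$$
z_i-z_k\,=\,\frac{a}{a+b}\,(z_i-z_j)
\qquad{\rm and}\qquad
z_j-z_k\,=\,\frac{b}{a+b}\,(z_j-z_i).
$$
For this value of $z_k$, the condition $z_k\notin\{z_i,z_j\}$ is equivalent to $z_i\ne z_j$. In the other equations, $z_k$ can occur only through the terms $a/(z_i-z_k)$ and $b/(z_j-z_k)$. These become $(a+b)/(z_i-z_j)$ and $(a+b)/(z_j-z_i)$, so we obtain the scattering equations of $T'$.
\end{proof}

\begin{corollary}\label{cor:one}
Every 2-tree has ML degree one.
\end{corollary}

\begin{proof}
Assume that no non-empty collection of the weights sums to zero. This is a non-empty Zariski open condition. Apply Lemma~\ref{lem:elim} to the vertex attached last. The result is a smaller 2-tree whose weights satisfy the same condition. By induction it has one critical point.
\end{proof}

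For the converse we must find a vertex to eliminate.

\begin{lemma}\label{lem:two}
Let $n\ge4$. If $L_T$ has exactly one critical point for some choice of positive weights, then some free vertex has exactly two neighbors.
\end{lemma}

\begin{proof}
A real point $z\in X_T$ places the vertices on a line. Its {\em region} is the open set of real points with the same signs of $z_i-z_j$ for all $ij\in T$. Call $z$, and its region, {\em balanced} if every free vertex has a neighbor on its left and a neighbor on its right. In that case only $1$ and $2$ can be extreme, so $0<z_k<1$ for all free $k$.

{\em There is exactly one balanced region.} The unique critical point is fixed by complex conjugation, so it is real. Its unicity also rules out isolated free vertices. Each sum in (\ref{eq:scat}) therefore has terms of both signs, and the critical point is balanced. Conversely, any balanced region is bounded. The function $\prod_{ij\in T}|z_i-z_j|^{s_{ij}}$ is positive on the region and zero on its boundary. It has a maximum inside, and this solves (\ref{eq:scat}). So a second balanced region would give a second critical point.

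Pick a balanced point $z$ with distinct coordinates. The leftmost free vertex has exactly one left neighbor, namely $1$. {\em Let $k$ be the rightmost free vertex with exactly one left neighbor.} We claim that $k$ also has exactly one right neighbor.

Suppose it has two or more, and let $j$ be the nearest. There are vertices on both sides of $j$, so $j$ is free. By the choice of $k$, the vertex $j$ has at least two left neighbors. Now slide $z_k$ to the right until it has just passed $z_j$. This changes the sign on the edge $jk$ and on no other edge. Thus $k$ loses one right neighbor and $j$ loses one left neighbor, and each had one to spare. We have reached a second balanced region, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n$ that, if $L_T$ has exactly one critical point for some positive weights, then $T$ is contained in a 2-tree on the same vertices. This is clear for $n=3$. For $n\ge4$, Lemma~\ref{lem:two} gives a free vertex $k$ with exactly two neighbors $i,j$. The graph $T'$ in Lemma~\ref{lem:elim} has positive weights and exactly one critical point, so it lies in a 2-tree on $[n-1]\setminus\{k\}$. That 2-tree contains the edge $ij$. Attaching $k$ to $ij$ gives a 2-tree containing $T$.

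The positive orthant is Zariski dense in $\CC^T$. Hence every subset of ML degree one lies in a 2-tree. The 2-trees have ML degree one by Corollary~\ref{cor:one}, and none of them lies in another since they have the same number of edges. So they are exactly the maximal subsets of ML degree one.
\end{proof}

\begin{example}[$n=5$]
The graph of $T=S$ is $K_4$. At a point with $0<z_3<z_4<1$, the rule in Lemma~\ref{lem:two} selects $k=3$ and $j=4$. Sliding leads to the second balanced region $0<z_4<z_3<1$. Removing any one of the five elements of $S$ leaves a 2-tree, and these are the five choices of minimal kinematics on $\mathcal{M}_{0,5}$.
\end{example}

\begin{remark}\label{rmk:boundary}
ML degree one means the same on $X_T$ and on $\mathcal{M}_{0,n}$, by a standard dimension count (compare \cite[Section~3]{BBFSZ}). If the graph is disconnected, we can translate a component not containing the edge $12$, so neither space has an isolated critical point. Suppose it is connected, and let $m$ be the number of weights. For fixed $z\in X_T$, the $n-3$ equations (\ref{eq:scat}) are linear in $s$. They are independent: the coefficients $c_k$ of a relation, extended by $c_1=c_2=0$, satisfy $c_i=c_j$ on every edge and hence vanish. The solutions $(z,s)$ with $z\in X_T\setminus\mathcal{M}_{0,n}$ thus form a variety of dimension at most $(n-4)+m-(n-3)<m$. So, for generic $s$, all critical points lie in $\mathcal{M}_{0,n}$.
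\end{remark}

\section{Horn matrices}\label{sec3}

We next write down the critical point. Fix a 2-tree $T$ and number its free vertices in their order of attachment. From now on, $ij$ denotes the edge to which $k$ is attached, where $i<j<k$. The edges $ik$ and $jk$ are {\em children} of $ij$, and each edge counts among its own descendants. For $e\in T$, let $\alpha_{ke}$ be $1$ if $e$ descends from $ik$ and $0$ otherwise. Define $\beta_{ke}$ likewise using $jk$. Set
$$
a_k\,=\,\sum_{e\in T}\alpha_{ke}s_e
\qquad{\rm and}\qquad
b_k\,=\,\sum_{e\in T}\beta_{ke}s_e .
$$
These linear forms are denoted $[s_{ik}]$ and $[s_{jk}]$ in \cite{EPS}. The {\em Horn matrix} $H$ has three rows for each free vertex $k$, namely the coefficient vectors of $a_k$, $b_k$ and $-a_k-b_k$. The following result is \cite[Theorem~3.1 and Corollary~3.3]{EPS}.

\begin{theorem}\label{thm:horn}
For generic $s$, the critical point $\hat p$ of $L_T$ has the coordinates
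$$
\hat p_e\,=\,\prod_{k=3}^{n-1}
\Bigl(\frac{a_k}{a_k+b_k}\Bigr)^{\alpha_{ke}}
\Bigl(\frac{-b_k}{a_k+b_k}\Bigr)^{\beta_{ke}}
\qquad\hbox{for $e\in T$.}
$$
Up to sign, this is the Laurent monomial in the entries of $Hs$ whose exponent vector is column $e$ of $H$.
\end{theorem}

\begin{proof}
Put $y_k=p_{ik}/p_{ij}$. Then
\begin{equation}\label{eq:y}
p_{ik}\,=\,y_k\,p_{ij}\qquad{\rm and}\qquad p_{jk}\,=\,(y_k-1)\,p_{ij}.
\end{equation}
The map $z\mapsto y$ is an isomorphism from $X_T$ to $(\CC\setminus\{0,1\})^{n-3}$. Its inverse is given recursively by $z_k=z_i+y_k(z_j-z_i)$. Iterating (\ref{eq:y}) down to $p_{12}=1$ gives $p_e=\prod_k y_k^{\alpha_{ke}}(y_k-1)^{\beta_{ke}}$. Hence, up to an additive constant,
\begin{equation}\label{eq:split}
L_T\,=\,\sum_{k=3}^{n-1}\bigl(a_k\log(y_k)+b_k\log(y_k-1)\bigr).
\end{equation}
The only critical point of this function is $\hat y_k=a_k/(a_k+b_k)$.
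\end{proof}

The coordinates $y_k$ trivialize the fibrations in the proof of \cite[Lemma~2.1]{EPS}. In the planar setting, the splitting of minimal kinematics into four-point problems is described by Arkani-Hamed and Figueiredo \cite[Section~2.6]{AF}.

\section{Amplitudes}\label{sec4}

The same coordinates give the product formula of \cite[Theorem~4.1]{EPS}.

\begin{theorem}\label{thm:amp}
The amplitude of a 2-tree $T$ is
$$
m_T\,=\,\prod_{k=3}^{n-1}\frac{a_k+b_k}{a_k\,b_k}.
$$
\end{theorem}

We recall the definition of $m_T$. Take the $n-3$ triples $ijk$ above together with the triple $12n$. The vectors $p_{jk}e_i-p_{ik}e_j+p_{ij}e_k$, one for each triple, are the rows of an $(n-2)\times n$ matrix. Let $\Delta$ be its minor on the columns $3,\ldots,n$, divided by $p_{12}$. The {\em integrand} and the {\em amplitude} are
$$
\mathcal{I}_T\,=\,\frac{\Delta^2}{\prod p_{ij}\,p_{ik}\,p_{jk}}
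\qquad{\rm and}\qquad
m_T\,=\,\frac{\mathcal{I}_T^{\,2}}{\det(-\nabla_z^2L_T)}(\hat p),
$$
where the product is over all $n-2$ triples and $\nabla_z^2$ is the Hessian matrix in $z_3,\ldots,z_{n-1}$. In \cite{EPS} the minus sign stands outside the determinant. With that convention, the formula in Theorem~\ref{thm:amp} requires the extra factor $(-1)^n$.

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
The Jacobian matrix $\partial y/\partial z$ is triangular, with determinant $J=\prod_{k=3}^{n-1}p_{ij}^{-1}$. The submatrix defining $\Delta$ is also triangular, and $\Delta=\pm\prod_{k=3}^{n-1}p_{ij}$. Since $p_{12}=p_{1n}=p_{2n}=1$ in (\ref{eq:matrix}), we obtain from (\ref{eq:y}) that
$$
\mathcal{I}_T\,=\,\prod_{k=3}^{n-1}\frac{p_{ij}}{p_{ik}\,p_{jk}}
\,=\,J\prod_{k=3}^{n-1}\frac{1}{y_k(y_k-1)}.
$$
At a critical point the Hessian transforms as a quadratic form, and by (\ref{eq:split}) it is diagonal in the coordinates $y$. The diagonal entries of $-\nabla_y^2L_T$ are $a_k/y_k^2+b_k/(y_k-1)^2$. At $\hat y_k=a_k/(a_k+b_k)$ we therefore have
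$$
\mathcal{I}_T^{\,2}\,=\,J^2\prod_{k=3}^{n-1}\frac{(a_k+b_k)^4}{a_k^2\,b_k^2}
\qquad{\rm and}\qquad
\det(-\nabla_z^2L_T)\,=\,J^2\prod_{k=3}^{n-1}\frac{(a_k+b_k)^3}{a_k\,b_k}.
$$
The quotient of these two expressions is the asserted product.
\end{proof}

\end{document}
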